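# The weakly low basis theorems for Ramsey's theorem for pairs from one finite lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikari and Yokoyama proved the $\ll^2$-basis theorem for $\mathrm{RT}^2_2$ and $\mathrm{EM}_{<\infty}$ in $\mathrm I\Sigma^0_2$, and for $\mathrm{RT}^2$ in $\mathrm B\Sigma^0_3$. We deduce all three statements from one lemma about finite sets, by taking a path through a tree. The proof uses no forcing construction, cohesive sets, stable colourings, coded $\omega$-models or low basis theorem. For $\mathrm{RT}^2_2$ and $\mathrm{EM}_{<\infty}$ it needs only $\mathrm B\Sigma^0_2$.

## 1. Introduction

Let $c:[\mathbb N]^2\to k$. A set is *fallow* if $c(x,z)\in\{c(x,y),c(y,z)\}$ for all $x<y<z$ in it. The principle $\mathrm{EM}_{<\infty}$ says that every such $c$ has an infinite fallow set. The principle $\mathrm{RT}^2$ says that every such $c$ has an infinite homogeneous set, and $\mathrm{RT}^2_2$ is its case $k=2$.

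Write $X\ll^2 Z$ if every infinite $\Delta_2(X)$ binary tree has a $\Delta_2(Z)$ path. The *$\ll^2$-basis theorem* for a principle says that if $X\ll^2Z$, then the instance $X$ has a $\Delta_2(Z)$ solution $G$ with $X\oplus G\ll^2Z$.

**Theorem 1.** *$\mathsf{RCA}_0+\mathrm B\Sigma^0_2$ proves the following. Let $X\ll^2Z$, and let $c:[\mathbb N]^2\to k$ be $X$-computable. Then there is an infinite $\Delta_2(Z)$ set $G$ with $X\oplus G\ll^2Z$, which can be chosen to be*

1. *homogeneous, if $k=2$;*
2. *fallow, for any $k$;*
3. *homogeneous, for any $k$, if $\mathrm B\Sigma^0_3$ holds.*

The version relative to a parameter $A$ follows by applying the theorem to $X\oplus A$ and $Z\oplus A$.

### Previous results

Cholak, Jockusch and Slaman [CJS] proved the basis theorem for Ramsey's theorem for pairs in the standard model, by first-jump control. They also proved that $\mathrm{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathrm I\Sigma^0_2$. Conservation of $\mathrm{RT}^2$ over $\mathrm B\Sigma^0_3$ is due to Slaman and Yokoyama [SY]. Conservation of $\mathrm{EM}_{<\infty}$ over $\mathrm I\Sigma^0_2$ is due to Towsner and Yokoyama [TY]. The relation $\ll^2$ and its connection with conservation come from [FKWY].

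Ikari and Yokoyama [IY, Theorem 3.1] proved Theorem 1 with the stronger hypothesis $\mathrm I\Sigma^0_2$ in parts 1 and 2. They split the principles into cohesive and stable parts and run three Mathias constructions. Each construction uses two nested coded models of $\mathsf{WKL}_0$, one of them supplied by the formalized low basis theorem.

Le Houérou, Patey and Yokoyama [LPY] formalized first-jump control for $\mathrm{RT}^2_2$ in $\mathrm B\Sigma^0_2$ plus the well-foundedness of $\varepsilon_0$, also through a decomposition. In 2026 Hwang [H] proved that $\mathrm{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathrm B\Sigma^0_2$ alone. Patey [P] proved the corresponding basis and conservation theorems for the Ordered Variable Word theorem, by forcing over a low Scott ideal.

### What is new

The contribution is the proof. The usual arguments maintain an infinite reservoir. Being infinite is a $\Pi_2$ property, and the reservoir must be kept low. We require instead that every finite interval starting at a given point be covered by boundedly many *finite* reservoirs. This is a $\Pi_1$ property of finite data. One counting argument (Lemma 2) shows that it can be maintained. It treats arbitrary colourings directly, and all three principles at once.

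Theorem 1 contains the theorem of [IY] and weakens its hypothesis in two of the three parts. I have not seen part 2 over $\mathrm B\Sigma^0_2$ elsewhere. I know [H] only through its citation in [P], so I cannot compare proofs with it, and I claim no priority for reaching $\mathrm B\Sigma^0_2$ in part 1.

Several ingredients are borrowed.

- Families of partitions replace single reservoirs in [L] and [TY].
- Deciding a block of formulas at once is Shore blocking, as in [CSY] and [LPY].
- Step 2 of Lemma 2 builds a *grouping* in the sense of Patey and Yokoyama [PY], using the stabilization argument of Kołodziejczyk and Yokoyama [KY, §2.1].
- A tree computable in the jump, all of whose paths are generalized low, also appears in [P].
- Lemma 4 is a standard fact about PA degrees. We prove it to check the induction it needs.

## 2. Conventions

As in [IY], the base theory is $\mathsf{RCA}_0$. *Finite* means coded by a number, and *infinite* means unbounded. The relation $\le_T$ is relative $\Delta_1$-definability. We write $F{\restriction}n=F\cap[0,n)$, and $E<F$ if every element of $E$ is below every element of $F$.

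We use the following background facts.

**(a)** $\mathsf{RCA}_0$ allows definitions by minimization and primitive recursion, and proves the finite Ramsey theorem for pairs [HP].

**(b)** Under $\mathrm B\Sigma^0_2$, the $\Delta_2(Y)$ sets form a model of $\mathsf{RCA}_0^*$, for every set $Y$ [FKWY, §1]. Thus they satisfy $\Delta_1$ comprehension, $\Delta_1$ induction and $\Sigma_1$ collection. In particular, the bounded ones are finite. Within this model we may also define a set $B$ by a recursion that decides $n\in B$ from $B{\restriction}n$.

**(c)** There is a bounded formula $\theta$ such that $\exists t\,\theta(e,t,X{\restriction}t,G{\restriction}t)$ is a universal $\Sigma_1(X\oplus G)$ formula over $\mathsf{RCA}_0^*$. This is Kleene's normal form.

Fix $X$ and $c\le_TX$. We may assume $k\ge2$. For a finite or infinite set $G$, put
$$J(G)=\{e:\exists y\in G\ \exists t\le y\ \theta(e,t,X{\restriction}t,G{\restriction}t)\},\qquad J_u(G)=J(G){\restriction}u .$$
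If $G$ is infinite, then $J(G)$ is the jump $(X\oplus G)'$. For finite $F$, the finite set $J_u(F)$ is $X$-computable from $u$ and $F$. The sets $J(G{\restriction}n)$ increase with $n$, and their union is $J(G)$.

To treat all the principles together, we define families $\mathcal H_a$ of finite sets, for $a<\ell$.

- In parts 1 and 3, let $\ell=k$, and let $\mathcal H_a$ consist of the finite sets all of whose pairs have colour $a$.
- In part 2, let $\ell=1$, and let $\mathcal H_0$ consist of the finite fallow sets.

Each $\mathcal H_a$ contains all singletons and is closed under subsets. Moreover:

> $(*)$ For each colour $i$ there is an $a<\ell$ with the following property. If $C,E\in\mathcal H_a$, $C<E$, and $c$ has constant value $i$ on $C\times E$, then $C\cup E\in\mathcal H_a$.

For homogeneous sets, take $a=i$. For fallow sets, a triple $x<y<z$ meeting both $C$ and $E$ has $c(x,z)=i$, and one of $c(x,y)$, $c(y,z)$ is also $i$.

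A *tuple* always means a sequence $\vec F=(F_a)_{a<\ell}$ with $F_a\in\mathcal H_a$ for every $a$. Unions of tuples are taken componentwise.

## 3. The finite lemma

A *gap* of a set $B$ is an interval $[u,v)$, where $u<v$ are consecutive elements of $B$. A finite set $F$ *settles* $[u,v)$ if
$$F\cap[u,v)\neq\emptyset\qquad\text{and}\qquad J_u(F)=J_u(F{\restriction}v).$$
The first condition will make our solution infinite. The second will let us compute its jump.

**Definition.** Let $B$ be a nonempty finite set with maximum $b$.

- A tuple *obeys* $B$ if every gap of $B$ is settled by at least one of its components.
- A nonempty finite set $I$ is *$B$-safe* if there is a tuple $\vec F$, with $F_a<I$ for all $a$, such that for every tuple $\vec E$ of subsets of $I$, the union $\vec F\cup\vec E$ is a tuple obeying $B$. We call $\vec F$ a *stem* for $I$.
- $B$ is *good* if, for every $N>b$, the interval $[b,N)$ can be partitioned into at most $b$ sets that are $B$-safe.

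Safety is $X$-decidable, since it involves only boundedly many $\vec F$ and $\vec E$. Hence goodness is $\Pi_1(X)$.

The set $\{0\}$ is not good. The set $\{1\}$ is good: it has no gaps, so every nonempty finite set is $\{1\}$-safe with the empty stem.

**Lemma 2** ($\mathsf{RCA}_0$)**.** *If $B$ is good, then $B\cup\{m\}$ is good for some $m>\max B$.*

*Proof.* Let $b=\max B$, so $b\ge1$, and suppose that no $m$ works. For each $m>b$, let $f(m)>m$ be least such that $[m,f(m))$ has no partition into at most $m$ sets that are $(B\cup\{m\})$-safe. The function $f$ is $X$-computable.

**Step 1: intervals.** By the finite Ramsey theorem, choose $r$ so that whenever $r$ points are coloured with $b$ colours and their pairs with $k$ colours, some $b+2$ points are homogeneous for both colourings. Define
$$n_0=b,\qquad m_j=b\,k^{\,n_j+r},\qquad n_{j+1}=f(m_j)\qquad(j<r).$$
Then $n_j<m_j<n_{j+1}$. Since $B$ is good, we can fix a partition of $[b,n_r)$ into at most $b$ parts that are $B$-safe.

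**Step 2: unsafe blocks.** For $j=r-1,\dots,0$ in turn, we choose a nonempty set $D_j\subseteq[m_j,n_{j+1})$ and put $d_j=\min D_j$. To choose $D_j$, classify the points $y\in[m_j,n_{j+1})$ according to

- the part of the fixed partition that contains $y$;
- the colours $c(x,y)$ for $x<n_j$;
- the colours $c(y,d_h)$ for $j<h<r$.

There are at most $b\,k^{n_j+r}=m_j$ nonempty classes. By the definition of $f$, one of them is not $(B\cup\{m_j\})$-safe. Let $D_j$ be the first such class.

If $j<h$, $x\in D_j$ and $y\in D_h$, then $x<n_h$, and so
$$c(x,y)=c(x,d_h)=c(d_j,d_h).$$
Now colour each $d_j$ by its part, and colour pairs by $c$. By the choice of $r$, we can keep $b+2$ of the pairs $(m_j,D_j)$, renumbered in order as $j=0,\dots,b+1$, so that:

- all the $D_j$ lie in one $B$-safe set $I$;
- $c$ takes a single value $i$ on all pairs of points from different blocks;
- $D_0\cup\dots\cup D_{j-1}\subseteq[b,m_j)$ and $m_j\le\min D_j$;
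- $D_j$ is not $(B\cup\{m_j\})$-safe.

**Step 3: one block is safe after all.** Let $\vec F$ be a stem for $I$, and let $a$ be given by $(*)$ for the colour $i$. Put
$$\rho_j=\max\bigl\{\,|J_b(F_a\cup C)|\ :\ C\in\mathcal H_a,\ \ \emptyset\ne C\subseteq D_0\cup\dots\cup D_j\,\bigr\}.$$
Then $0\le\rho_0\le\dots\le\rho_{b+1}\le b$, so $\rho_{j-1}=\rho_j$ for some $j\ge1$. Let $C$ attain the maximum $\rho_{j-1}$. Obtain $\vec F^*$ from $\vec F$ by adding $C$ to component $a$. All components of $\vec F^*$ lie below $m_j$, and hence below $D_j$.

Let $\vec E$ be any tuple of subsets of $D_j$. By $(*)$, the set $C\cup E_a\subseteq I$ belongs to $\mathcal H_a$. Since $\vec F$ is a stem for $I$, it follows that $\vec F^*\cup\vec E$ is a tuple obeying $B$.

The only further gap of $B\cup\{m_j\}$ is $[b,m_j)$. The component $H=F_a\cup C\cup E_a$ meets this gap, and $H{\restriction}m_j=F_a\cup C$. Therefore
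$$|J_b(H)|\le\rho_j=\rho_{j-1}=|J_b(H{\restriction}m_j)|.$$
Since $J_b(H{\restriction}m_j)\subseteq J_b(H)$, these two sets are equal. So $H$ settles $[b,m_j)$.

Thus $D_j$ is $(B\cup\{m_j\})$-safe with stem $\vec F^*$, a contradiction. ∎

## 4. A tree of solutions

From now on assume $\mathrm B\Sigma^0_2$, and in part 3 also $\mathrm B\Sigma^0_3$. A *solution* is an infinite set that is homogeneous (parts 1 and 3) or fallow (part 2). We regard trees over a finite alphabet as binary trees, by coding letters as binary blocks of a fixed length.

**Lemma 3.** *There is an infinite binary tree $T\le_TX'$ such that every $\Delta^0_2$ path $Q$ of $T$ computes a solution $G$ with $(X\oplus G)'\le_TX'\oplus Q$.*

*Proof.* Using (b), define $B\le_TX'$ by the recursion
$$n\in B\iff (B{\restriction}n)\cup\{n\}\text{ is good}.$$
Then $\min B=1$, and every nonempty $B{\restriction}n$ is good. If $B$ were bounded, it would be finite and good. Lemma 2 would then give $m>\max B$ with $B\cup\{m\}$ good, and the recursion would put $m$ into $B$. So $B$ is infinite.

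**The tree.** A node of $T$ at level $n$ consists of a tuple $\vec F$ of subsets of $[0,n)$ and a labelling $\lambda:[0,n)\to\ell$, such that
$$F_{\lambda(u)}\text{ settles }[u,v)\quad\text{for every gap }[u,v)\text{ of }B\text{ with }v\le n.$$
Such a node is a string of length $n$ over the alphabet $2^\ell\times\ell$. If $F$ settles $[u,v)$, then so does $F{\restriction}n$ for every $n\geq v$. Hence $T$ is closed under restriction. Clearly $T\le_TX'$.

For $n\ge1$, the set $B{\restriction}(n+1)$ is good, so some set is safe for it. A stem for that set obeys $B{\restriction}(n+1)$, as we see by taking $\vec E$ empty. Restrict this stem to $[0,n)$, and label the left endpoint of each gap by a component that settles it. Label all other points $0$. This gives a node at level $n$, so $T$ is infinite.

**The solution.** Let $Q=((G_a)_{a<\ell},\lambda)$ be a $\Delta^0_2$ path. We claim that some $a$ equals $\lambda(u)$ for unboundedly many $u\in B$. In parts 1 and 2 this is immediate, because $\ell\le2$. In part 3, its failure would mean
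$$\forall a<\ell\ \exists w\ \forall u\ge w\ \bigl(u\in B\to\lambda(u)\ne a\bigr).$$
The formula after $\exists w$ is $\Pi^0_2$. So $\mathrm B\Sigma^0_3$ would give one $w$ for all $a$, which is impossible because $B$ is infinite. This is our only use of $\mathrm B\Sigma^0_3$.

Fix such an $a$, and let $G=G_a$. Every $G{\restriction}n$ belongs to $\mathcal H_a$, and $G$ meets every gap $[u,v)$ with $\lambda(u)=a$. So $G$ is a solution.

Given $e$, use $X'\oplus Q$ to find a gap $[u,v)$ of $B$ with $u>e$ and $\lambda(u)=a$. Since $G{\restriction}n$ settles this gap for every $n\ge v$,
$$e\in J(G)\iff e\in J_u(G{\restriction}v).$$
Hence $(X\oplus G)'\le_TX'\oplus Q$. ∎

## 5. Choosing the path

**Lemma 4.** *Let $X\ll^2Z$, and let $T\le_TX'$ be an infinite binary tree. Then $T$ has a $\Delta_2(Z)$ path $Q$ such that every infinite binary tree $U\le_TX'\oplus Q$ has a $\Delta_2(Z)$ path.*

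*Proof.* Let $\Phi$ be a universal $\{0,1\}$-valued oracle machine. Consider the pairs $(q,p)$ of binary strings of a common length $n$ such that $q\in T$, and $p(e)=\Phi^{X'\oplus q}(e)$ whenever $e<n$ and this computation halts within $n$ steps. These pairs form a $\Delta_2(X)$ tree. It is infinite, since every $q\in T$ has a suitable $p$.

Let $(Q,P)$ be a $\Delta_2(Z)$ path of this tree. Then $Q$ is a path of $T$, and $P$ is a total extension of $\Phi^{X'\oplus Q}$. The rest of the argument takes place among the $\Delta_2(X\oplus Z)$ sets, where (b) applies.

Let $U\le_TX'\oplus Q$ be an infinite binary tree. For a string $\sigma$, let $e(\sigma)$ be an index of the following computation: search for a level at which exactly one of $\sigma0$, $\sigma1$ has an extension in $U$, and output the last bit of that one. Define a $\Delta_2(Z)$ binary sequence $R$ by
$$R(n)=P(e(R{\restriction}n)).$$

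Fix $N$. Suppose that $|\sigma|<N$ and that $\sigma$ has an extension in $U$ at level $N$. Then $\sigma^\frown P(e(\sigma))$ has one too. This is clear if both successors of $\sigma$ have one. If only one does, the search halts and selects that successor, because it also has extensions at all levels between $|\sigma|+1$ and $N$.

By $\Delta_1$ induction on $n\le N$, each $R{\restriction}n$ therefore has an extension in $U$ at level $N$. In particular $R{\restriction}N\in U$. Since $N$ was arbitrary, $R$ is a path of $U$. ∎

**Proof of Theorem 1.** Take $T$ from Lemma 3 and its path $Q$ from Lemma 4. The resulting solution $G\le_TQ$ is $\Delta_2(Z)$. Every $\Delta_2(X\oplus G)$ binary tree is computable in $(X\oplus G)'$, and hence in $X'\oplus Q$. If such a tree is infinite, it has a $\Delta_2(Z)$ path by the choice of $Q$. Thus $X\oplus G\ll^2Z$. ∎

## References

[CJS] P. Cholak, C. Jockusch and T. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symbolic Logic 66 (2001), 1–55.

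[CSY] C. T. Chong, T. Slaman and Y. Yang, *$\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs*, Adv. Math. 230 (2012), 1060–1077.

[FKWY] M. Fiori-Carones, L. A. Kołodziejczyk, T. L. Wong and K. Yokoyama, *An isomorphism theorem for models of Weak König's Lemma without primitive recursion*, arXiv:2112.10876.

[HP] P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.

[H] Hwang, *$\Pi^1_1$-conservation of Ramsey's theorem for pairs over $\mathrm B\Sigma^0_2$*, 2026, as cited in [P].

[IY] H. Ikari and K. Yokoyama, *Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic*, arXiv:2601.07569.

[KY] L. A. Kołodziejczyk and K. Yokoyama, *Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs*, arXiv:1807.00616.

[LPY] Q. Le Houérou, L. Levy Patey and K. Yokoyama, *Conservation of Ramsey's theorem for pairs and well-foundedness*, arXiv:2402.11616.

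[L] J. Liu, *$\mathrm{RT}^2_2$ does not imply $\mathrm{WKL}_0$*, J. Symbolic Logic 77 (2012), 609–620.

[P] L. Patey, *The first-order part of the Ordered Variable Word theorem*, arXiv:2610.27643.

[PY] L. Patey and K. Yokoyama, *The proof-theoretic strength of Ramsey's theorem for pairs and two colors*, Adv. Math. 330 (2018), 1034–1070.

[SY] T. Slaman and K. Yokoyama, *The strength of Ramsey's theorem for pairs and arbitrarily many colors*, arXiv:1711.08704.

[TY] H. Towsner and K. Yokoyama, *Erdős–Moser and $I\Sigma_2$*, arXiv:1807.04452.
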